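\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rec}{\mathfrak{R}}
\newcommand{\PO}{\mathcal{P}(\Omega)}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
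\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\df}{def}

\title[Determining directions for duality formulas]{Duality formulas for counting processes. Determining directions and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60H07; 60G55; 60J27; 93B05}
\keywords{Counting process; reciprocal class; duality formula; Stein identity}

\begin{document}

\begin{abstract}
The reciprocal class of a Markov counting process is known to be characterized by a duality formula, imposed in every direction of an infinite-dimensional space of time perturbations. We find all the sets of directions for which this characterization remains true. Two directions are enough, and one never is. We also find exactly which finite sets of directions control the total variation distance to a bridge.
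\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The reciprocal class of a Markov process is the set of all mixtures of its bridges. This notion comes from the works of Schr\"odinger \cite{Sch31} and Jamison \cite{Jam74}. R\oe lly and Thieullen \cite{RT02,RT05} showed that, for diffusions, it is described by an integration by parts formula on path space. For a counting process with intensity $\ell$, the corresponding result is the main theorem of Conforti, L\'eonard, Murr and R\oe lly \cite{CLMR15}: a law $Q$ with $E_Q(X_1-X_0)<\infty$ lies in the reciprocal class $\Rec(\ell)$ if and only if
\[
E_Q(\DD_u\Phi)=E_Q\Big(\Phi\int_{[0,1]}\big[\dot u(t)+\Xi_\ell(t,X_{t^-})u(t)\big]\,dX_t\Big)
\]
for all simple functionals $\Phi$ and \emph{all} $C^1$ functions $u$ vanishing at $0$ and $1$. Here $\DD_u$ is the derivative along the time perturbation $u$, and $\Xi_\ell$ is the reciprocal invariant.

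We ask which directions $u$ are really needed. Our main result, Theorem \ref{thm:main}, is a complete answer. \emph{A set $\VV$ of directions characterizes $\Rec(\ell)$ if and only if it has no common zero in $(0,1)$ and the functions $u$ and $u\dot v-v\dot u$, with $u,v\in\VV$, span a space of dimension at least three.} No moment of $Q$ is required. For example, the two directions $\sin\pi t$ and $\sin2\pi t$ identify all the bridges, however many jumps they have. So do any three linearly independent directions without a common zero.

We then ask whether a law which almost satisfies the formula must be close to the bridge. Theorem \ref{thm:stab} shows that this is decided by an arithmetic condition on the slopes $\dot u(0)$ and $\dot u(1)$. When it holds, the total variation distance is at most a constant times the error in the formula. The constant is not explicit, and Proposition \ref{prop:growth} shows that it cannot be uniform in the number of jumps.

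Section \ref{sec:frame} turns the duality formula into invariance under a group of time changes. This group is studied in Section \ref{sec:group}, and the two theorems are proved in Sections \ref{sec:char} and \ref{sec:stab}.

The characterization of \cite{CLMR15} has analogues for compound Poisson processes \cite{CDPR17} and for walks on Abelian groups \cite{CR17}. Reciprocal classes on graphs are described through their intensities in \cite{CL17}. Quantitative results on bridges are found in \cite{Con16} and, by Stein's method, in \cite{CCC}. To our knowledge, all earlier characterizations by perturbation of the jump times use an infinite-dimensional family of perturbations.

Section \ref{sec:group} has relatives in other fields. That a fixed finite set of vector fields can steer arbitrarily many points was shown by Cuchiero, Larsson and Teichmann \cite{CLT20}. Grong and Vega-Molino \cite{GVM} do it with two explicit smooth fields, also on the line, by computing iterated brackets. Such brackets do not exist for the arbitrary $C^1$ fields considered here, so we use transported fields, as in Sussmann's orbit theorem \cite{Sus73}. That a low order of transitivity can force all orders in dimension one is a known phenomenon; see Whittaker \cite{Whi67} and, for the circle, Giblin and Markovic \cite{GM06}. We do not rely on these results.

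\section{Counting processes and sets of directions}\label{sec:frame}

We recall the setting of \cite{CLMR15}, define determining sets, and restate the duality formula as an invariance property of a measure on a simplex.

\subsection*{Setting and notation}

The space $\Omega$ consists of the c\`adl\`ag paths $[0,1]\to\Z$ with finitely many jumps, all of size $+1$ and located in $(0,1)$. We write $\PO$ for its probability measures and $X$ for the canonical process. The $j$-th jump time is $T_j$, with $T_j=1$ if $j>X_1-X_0$. For $x<y$ and $n=y-x$, the jump times identify $\Omega^{xy}=\{X_0=x,X_1=y\}$ with
\[
\Delta_n=\{\bt=(t_1,\dots,t_n):0<t_1<\dots<t_n<1\}.
\]
We call $n$ the \emph{height}. The set $\Omega^{xx}$ is a single path. The total variation norm of a measure is $\|\cdot\|$.

A \emph{nice Markov counting} (NMC) intensity is a bounded function $\ell:[0,1]\times\Z\to(0,\infty)$ which is $C^1$ in time. The bridges of the counting process with this intensity are denoted by $R_\ell^{xy}$, $x\le y$, and $\Rec(\ell)$ is the set of their mixtures. The reciprocal invariant is
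\[
\Xi_\ell(t,z)=\partial_t\log\ell(t,z)+\ell(t,z+1)-\ell(t,z).
\]
With $t_0=0$ and $t_{n+1}=1$, the density $r$ of $R^{xy}_\ell$ on $\Delta_n$ is proportional to
\[
\prod_{j=1}^n\ell(t_j,x+j-1)\,\exp\Big(-\sum_{j=0}^n\int_{t_j}^{t_{j+1}}\ell(s,x+j)\,ds\Big).
\]
This defines a positive $C^1$ function on $[0,1]^n$, and
\begin{equation}\label{eq:r}
\partial_j\log r(\bt)=\Xi_\ell(t_j,x+j-1).
\end{equation}

\subsection*{Duality formula. Determining sets}

The space of \emph{directions} is
\[
\UU=\{u\in C^1([0,1]):u(0)=u(1)=0\}.
\]
The \emph{simple} functionals of \cite{CLMR15} are the $\Phi=\varphi(X_0;T_1,\dots,T_m)$ with $\varphi(x;\cdot)$ smooth for each $x$. We shall work with \emph{local} functionals,
\[
\Phi=\1_{\Omega^{xy}}\,\varphi(T_1,\dots,T_n),\qquad n=y-x\ge1,\quad\varphi\in C^1([0,1]^n).
\]
In both cases, the derivative of Carlen and Pardoux \cite{CP90} is $\DD_u\Phi=-\sum_ju(T_j)\partial_j\varphi$, multiplied by $\1_{\Omega^{xy}}$ in the local case. Put
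\[
\delta_\ell(u)=\int_{[0,1]}\big[\dot u(t)+\Xi_\ell(t,X_{t^-})u(t)\big]\,dX_t .
\]
We say that $Q\in\PO$ \emph{satisfies the duality formula in the direction $u$} if
\begin{equation}\label{eq:dual}
E_Q(\DD_u\Phi)=E_Q\big(\Phi\,\delta_\ell(u)\big)
\end{equation}
for all local $\Phi$. Both integrands are bounded, so this makes sense for every $Q$. It agrees with the formulation of \cite{CLMR15} whenever the latter makes sense.

\begin{lemma}
If $\delta_\ell(u)\in L^1(Q)$, then \eqref{eq:dual} holds for all local functionals if and only if it holds for all simple functionals for which both integrands are integrable.
\end{lemma}

\begin{proof}
On each $\Omega^{xy}$ with $x<y$, a simple functional coincides with a local one, and the derivatives agree because $u(1)=0$. On $\Omega^{xx}$ both integrands vanish. Summing over $(x,y)$ gives one implication.

For the other, we may assume by $C^1$ approximation that $\varphi$ is a polynomial. Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\chi_\e(t)=\chi((1-t)/\e)$. As $\e\to0$, we have $\chi_\e\to\1_{[0,1)}$ and $u\dot\chi_\e\to0$ pointwise and boundedly, since $|u(t)|\le\|\dot u\|_\infty(1-t)$. Apply \eqref{eq:dual} to
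\[
\1_{\{X_0=x\}}\,\varphi(T_1,\dots,T_n)\,\chi_\e(T_n)\big(1-\chi_\e(T_{n+1})\big)
\]
and use dominated convergence.
\end{proof}

\begin{definition}
Let $\VV\subset\UU$. A \emph{$\VV$-solution} is a law $Q\in\PO$ which satisfies the duality formula in every direction $u\in\VV$. The set $\VV$ \emph{determines $\Rec(\ell)$} if the $\VV$-solutions are exactly the elements of $\Rec(\ell)$. It \emph{determines $R_\ell^{xy}$} if this bridge is the only $\VV$-solution carried by $\Omega^{xy}$.
\end{definition}

\begin{definition}
A \emph{common zero} of $\VV$ is a point of the open interval $(0,1)$ at which all its elements vanish. With $[u,v]=u\dot v-v\dot u$, the \emph{rank} of $\VV$ is
\[
\rk\VV=\dim\spn\{u,\ [u,v]:u,v\in\VV\},
\]
where the span is taken in $C([0,1])$.
\end{definition}

\subsection*{From duality to invariance}

Let $(\theta^u_s)_{s\in\R}$ be the flow of $u\in\UU$, defined by $\partial_s\theta_s^u=u\circ\theta^u_s$ and $\theta^u_0=\mathrm{id}$. It is jointly $C^1$, it consists of increasing diffeomorphisms of $[0,1]$, and
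\begin{equation}\label{eq:flow}
\partial_t\theta^u_s(t)=\exp\int_0^s\dot u(\theta^u_\tau(t))\,d\tau .
\end{equation}
Let $G$ be the group generated by the $\theta^u_s$ with $u\in\VV$ and $s\in\R$. It acts on tuples by $g\bt=(g(t_j))_j$.

Fix $x<y$ and $n=y-x$. Let $K$ be the closure of $\Delta_n$ and $\lambda$ the Lebesgue measure on $K$. Write $C^1(K)$ for the restrictions to $K$ of the functions in $C^1([0,1]^n)$, and define
\[
V_u\varphi=\sum_ju(t_j)\partial_j\varphi,\qquad A_u\varphi=V_u\varphi+\varphi\sum_j\dot u(t_j).
\]
By \eqref{eq:r}, a local functional satisfies on $\Omega^{xy}$
\begin{equation}\label{eq:A}
\Phi\,\delta_\ell(u)-\DD_u\Phi=r^{-1}A_u(r\varphi).
\end{equation}
For a finite signed measure $\mu$ on $K$, put
\[
N_u(\mu)=\sup\big\{|\mu(A_u\varphi)|:\varphi\in C^1(K),\ |\varphi|\le1\big\}.
\]
Finally, let $G$ act on such measures by
\[
(g\cdot\mu)(\varphi)=\mu(U_g\varphi),\qquad U_g\varphi(\bt)=\varphi(g\bt)\prod_j\dot g(t_j).
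\]
We call $\mu$ \emph{invariant} if $g\cdot\mu=\mu$ for all $g\in G$. Note that $|g\cdot\mu|=g\cdot|\mu|$. By change of variables, $h\lambda$ is invariant whenever $h$ is bounded, measurable and constant on the orbits of $G$ in $\Delta_n$.

\begin{lemma}\label{lem:inv}
For $u\in\UU$ and $s\neq0$,
\begin{equation}\label{eq:almost}
\|\theta^u_s\cdot\mu-\mu\|\le|s|\,e^{n|s|\|\dot u\|_\infty}N_u(\mu).
\end{equation}
The measure $\mu$ is invariant if and only if $N_u(\mu)=0$ for all $u\in\VV$. In particular, a law $Q$ on $\Omega^{xy}$ is a $\VV$-solution if and only if $r^{-1}Q$ is invariant.
\end{lemma}

\begin{proof}
The operators $U_s=U_{\theta^u_s}$ and $S_s\varphi=\varphi\circ\theta_s^u$ form two strongly continuous groups on $C(K)$. By \eqref{eq:flow}, their generators have the same domain and differ by the bounded operator of multiplication by $\sum_j\dot u(t_j)$. On $C^1(K)$ they are $A_u$ and $V_u$.

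A dense subspace which lies in the domain of a generator and is stable under the semigroup is a core \cite[Prop.\ II.1.7]{EN00}. Hence $C^1(K)$ is a core for the generator of $S$, and therefore for the generator $A$ of $U$. If $N_u(\mu)<\infty$, it follows that $|\mu(A\varphi)|\le N_u(\mu)\|\varphi\|_\infty$ on the whole domain of $A$. Now \eqref{eq:almost} follows from
\[
\mu(U_s\varphi)-\mu(\varphi)=\int_0^s\mu(AU_\tau\varphi)\,d\tau,\qquad\|U_\tau\|\le e^{n|\tau|\|\dot u\|_\infty}.
\]
Conversely, if $\mu$ is invariant, differentiation at $s=0$ gives $N_u(\mu)=0$. The last assertion follows from \eqref{eq:A}, since multiplication by $r$ is a bijection of $C^1(K)$.
\end{proof}

In particular $N_u(\lambda)=0$, so every bridge satisfies the duality formula in every direction. Since $A_u(h\varphi)=hA_u\varphi+\varphi V_uh$, we also obtain
\begin{equation}\label{eq:Nh}
N_u(h\lambda)\le\int_K|V_uh|\,d\lambda,\qquad h\in C^1(K).
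\end{equation}

\section{The group of time changes}\label{sec:group}

Throughout this section $\VV$ has no common zero, and $\LL=\spn\VV$. We show that either $G$ is affine in a suitable time scale, or it is transitive on every simplex $\Delta_k$.

\subsection*{Interpolation and smoothing}

For $g\in G$ and a continuous function $w$ on $(0,1)$, define $g_*w$ by
\begin{equation}\label{eq:push}
(g_*w)(g(t))=\dot g(t)\,w(t).
\end{equation}
The space $W=\spn\{g_*u:g\in G,\ u\in\VV\}$ consists of continuous functions and is stable under $G$. Let $\ev_t$ be the linear form $w\mapsto w(t)$ on $W$. We say that $W$ \emph{interpolates at order $k$} if $\ev_{t_1},\dots,\ev_{t_k}$ are linearly independent for every $\bt\in\Delta_k$. This holds for $k=1$, and each order implies the lower ones.

\begin{lemma}\label{lem:smooth}
Suppose that $W$ interpolates at order $k$. Then $G$ is transitive on $\Delta_k$. Moreover, for each $\ba\in\Delta_k$ there are $g_i\in G$ and $u_i\in\VV$ such that the maps
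\[
\gamma_\bs=(g_1\theta^{u_1}_{s_1}g_1^{-1})\circ\dots\circ(g_k\theta^{u_k}_{s_k}g_k^{-1}),\qquad\bs\in\R^k,
\]
have the following property. Given a continuous function $c$ on $\R^k\times\overline\Delta_k$, there are a probability density $\eta\in C_c(\R^k)$, an open neighbourhood $B$ of $\ba$ and a kernel $\kappa\in C_c(\Delta_k\times\Delta_k)$ such that, for every finite signed measure $\nu$ on $\overline\Delta_k$, the mixture of image measures
\[
M\nu=\int\eta(\bs)\,(\gamma_\bs)_\#\big[c(\bs,\cdot)\nu\big]\,d\bs
\]
has on $B$ the density $\bz\mapsto\int\kappa(\bz,\bt)\,\nu(d\bt)$.
\end{lemma}

\begin{proof}
Choose $w_i=(g_i)_*u_i$ such that the matrix $(w_i(a_j))$ is invertible. This matrix is the derivative at $0$ of the $C^1$ map $\bs\mapsto\gamma_\bs\ba$. So every orbit in $\Delta_k$ is open. As $\Delta_k$ is connected, there is only one orbit.

The map $\Gamma(\bs,\bt)=(\gamma_\bs\bt,\bt)$ is a $C^1$ diffeomorphism from a neighbourhood $O\times O'$ of $(0,\ba)$ onto an open subset of $\Delta_k\times\Delta_k$. Take $\zeta\in C_c(O')$ equal to $1$ near $\ba$. Then choose $B$ and $\eta\in C_c(O)$ such that $\zeta(\gamma_\bs^{-1}\bz)=1$ whenever $\bz\in B$ and $\eta(\bs)\ne0$. For a Borel set $D\subset B$,
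\[
M\nu(D)=\iint\1_D(\gamma_\bs\bt)\,\eta(\bs)\zeta(\bt)c(\bs,\bt)\,d\bs\,\nu(d\bt).
\]
Substitute $\bz=\gamma_\bs\bt$ in the inner integral. This gives the claim with $\kappa=\big(\eta\,\zeta\,c/|\det\partial_\bs(\gamma_\bs\bt)|\big)\circ\Gamma^{-1}$, extended by zero.
\end{proof}

In particular, $G$ is transitive on $(0,1)$.

\subsection*{The affine case}

\begin{lemma}\label{lem:affine}
The following statements are equivalent.
\begin{enumerate}[(i)]
\item $\rk\VV\le2$.
\item There is a nonzero $e\in\LL$ such that $[e,v]\in\R e$ for all $v\in\LL$.
\item There is a nonzero continuous function $e$ on $(0,1)$ such that $g_*e\in\R e$ for all $g\in G$.
\end{enumerate}
In this case the function in (iii) can be taken positive. If $F$ is a primitive of $1/e$, then $F\circ g$ is an affine function of $F$ for each $g\in G$, and $\LL\subset\spn\{e,Fe\}$ on $(0,1)$.
\end{lemma}

\begin{proof}
(i)$\Rightarrow$(ii). This is clear if $\dim\LL=1$. Otherwise $\LL$ has a basis $u,v$ with $[u,v]\in\LL$, and all brackets are multiples of $[u,v]$. Take $e=[u,v]$ if this is nonzero, and $e=u$ if it is zero.

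(ii)$\Rightarrow$(iii). Let $v\in\VV$ and write $[e,v]=\alpha e$. Where $v\ne0$, the function $e$ solves the linear equation $\dot e=e(\dot v-\alpha)/v$. Since there is no common zero, the zero set of $e$ is both open and closed in $(0,1)$, hence empty. Let $\dot F=1/e$. Then $(v/e)'=\alpha\dot F$, so $v/e=\alpha F+\beta$ for a constant $\beta$. In the coordinate $F$, the flow of $v$ therefore solves $\dot\xi=\alpha\xi+\beta$. Thus each $g\in G$ satisfies $F\circ g=aF+b$ for some constants $a,b$. Differentiating gives $g_*e=ae$.

(iii)$\Rightarrow$(i). The zero set of $e$ is stable under $G$, hence empty, and we may assume $e>0$. The relation $g_*e=ae$ reads $(F\circ g)'=a\dot F$, so $F\circ g\in\spn\{1,F\}$. Differentiating at $s=0$ with $g=\theta_s^u$ gives $u/e\in\spn\{1,F\}$. Hence $\LL\subset\spn\{e,Fe\}$. If $\dim\LL=1$, the rank is $1$. Otherwise the inclusion is an equality, and $[e,Fe]=e$ shows that the rank is $2$.
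\end{proof}

\subsection*{Transitivity of all orders}

\begin{proposition}\label{prop:trans}
If $\rk\VV\ge3$, then $W$ interpolates at every order. Consequently $G$ is transitive on $\Delta_k$ for every $k$.
\end{proposition}

\begin{proof}
Suppose not, and let $d\ge1$ be the largest order at which $W$ interpolates. Then $G$ is transitive on $\Delta_k$ for $k\le d$. For $\bb\in\Delta_d$ put
\[
Z(\bb)=\big\{t\in(0,1):\ev_t\in\spn\{\ev_{b_1},\dots,\ev_{b_d}\}\big\}.
\]
This is the set of common zeros of those $w\in W$ which vanish at all the $b_i$, so it is closed in $(0,1)$. We have $gZ(\bb)=Z(g\bb)$ by \eqref{eq:push}. If all the coordinates of $\bb'$ lie in $Z(\bb)$, then $Z(\bb')\subset Z(\bb)$. We claim that
\begin{equation}\label{eq:gaps}
Z(\bb)\text{ meets each component of }(0,1)\setminus\{b_1,\dots,b_d\}.
\end{equation}
Indeed, the evaluations at some $\ba\in\Delta_{d+1}$ are dependent. Since any $d$ of them are independent, each one is a combination of the others. Remove $a_j$ from $\ba$, and send the remaining points to $\bb$ by some $g\in G$. Then $g(a_j)$ lies in $Z(\bb)$ and in the $j$-th component.

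\smallskip
\emph{Case $d\ge2$.} Suppose that $(0,1)\setminus Z(\bb)$ has a component $I$. The endpoints of $I$ in $(0,1)$, of which there are at most two, belong to $Z(\bb)$. Complete them to a tuple $\bb'\in\Delta_d$ of points of $Z(\bb)$. By \eqref{eq:gaps}, the subset $Z(\bb')$ of $Z(\bb)$ meets $I$, which is absurd. Hence $Z(\bb)=(0,1)$ and $\dim W=d$.

Let $W'\subset W$ be a nonzero $G$-stable subspace of minimal dimension $m\le d$. Some $m$ evaluations are independent on $W'$. By transitivity on $\Delta_m$, so are the evaluations at any $m$ distinct points. A nonzero element of $W'$ thus has fewer than $m$ zeros, and has a constant strict sign on some interval $(0,\e)$.

Let $C$ be the set of those $w\in W'$ which are nonnegative near $0$. It is a $G$-stable convex cone, with $C\ne W'$ and $C\cup(-C)=W'$. The first property gives a nonzero linear form $L$ such that $C\subset\{L\ge0\}$. The second then gives $\{L>0\}\subset C$. So $\ker L=\overline C\cap(-\overline C)$ is $G$-stable, and minimality forces $m=1$. This is condition (iii) of Lemma \ref{lem:affine}, which contradicts $\rk\VV\ge3$.

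\smallskip
\emph{Case $d=1$.} By \eqref{eq:gaps}, the closed set $Z(b)$ has no least element, so $\inf Z(b)=0$. Let $u,v\in\VV$ with $u(b)\ne0$, and let $c\in Z(b)$. For every $s$, the evaluations at $\theta^u_s(b)$ and $\theta^u_s(c)$ are nonzero and proportional. Hence $u$ vanishes at neither point, and $v/u$ takes the same value at both. Differentiating this equality at $s=0$ gives
\[
\dot v(b)-\frac{v(b)}{u(b)}\,\dot u(b)=\dot v(c)-\frac{v(b)}{u(b)}\,\dot u(c).
\]
Let $c\to0$ within $Z(b)$. We obtain, at the point $b$,
\begin{equation}\label{eq:br}
[u,v]=\dot v(0)\,u-\dot u(0)\,v .
\end{equation}
By antisymmetry, \eqref{eq:br} also holds where $v\ne0$, and it is trivial where $u=v=0$. By bilinearity it holds for all $u,v\in\LL$. Since $\dim\LL\ge2$, there is a nonzero $e\in\LL$ with $\dot e(0)=0$. It satisfies $[e,v]=\dot v(0)e$ for all $v\in\LL$. This is condition (ii) of Lemma \ref{lem:affine}, again a contradiction.
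\end{proof}

The last step plays the role that Kopell's lemma \cite{Kop70} plays for commuting $C^2$ diffeomorphisms: regularity at an endpoint excludes a periodic structure.

\section{Characterization of the determining sets}\label{sec:char}

We now prove the main result. The set $\VV\subset\UU$ is again arbitrary.

\begin{theorem}\label{thm:main}
Let $\ell$ be an NMC intensity and $\VV\subset\UU$.
\begin{enumerate}[(a)]
\item For $x<y$, the set $\VV$ determines $R_\ell^{xy}$ if and only if it has no common zero and $\rk\VV\ge\min(y-x,3)$.
\item The set $\VV$ determines $\Rec(\ell)$ if and only if it has no common zero and $\rk\VV\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
A law is a $\VV$-solution if and only if its conditionings on the sets $\Omega^{xy}$ of positive probability are $\VV$-solutions. So (b) follows from (a). Put $n=y-x$.

Assume the condition in (a). Then $W$ interpolates at order $n$. This is clear for $n=1$, and it is Proposition \ref{prop:trans} when $\rk\VV\ge3$. In the remaining case $n=\rk\VV=2$, Lemma \ref{lem:affine} gives $\LL=\spn\{e,Fe\}$ with $e>0$ and $F$ injective, which is enough.

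Let $Q$ be a $\VV$-solution on $\Omega^{xy}$. By Lemma \ref{lem:inv}, $\mu=r^{-1}Q$ is invariant. Apply Lemma \ref{lem:smooth} with $c(\bs,\bt)=\prod_j\dot\gamma_\bs(t_j)$. Then $M\mu=\mu$, so $\mu$ has a continuous density $\rho$ near every point of $\Delta_n$. Invariance now reads $\rho(g\bt)=\rho(\bt)$, and $\rho$ is constant by transitivity. Hence $Q=R^{xy}_\ell$.

Suppose now that the condition fails. It is enough to find a positive bounded measurable function $h$ on $\Delta_n$ which is constant on orbits but not almost everywhere constant. Indeed, after normalization, $hR_\ell^{xy}$ is then a second $\VV$-solution by Lemma \ref{lem:inv}.

If $z$ is a common zero, it is fixed by $G$, and we take $h=1+\1_{\{t_1<z\}}$. Assume that there is no common zero. If $\rk\VV=1$ and $n\ge2$, then $\LL=\R e$ with $e>0$ on $(0,1)$, and $G$ acts by translations on a primitive $F$ of $1/e$. We take $h=\exp(F(t_1)-F(t_2))$. If $\rk\VV=2$ and $n\ge3$, we take $F$ from Lemma \ref{lem:affine} and
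\[
h=\frac{F(t_2)-F(t_1)}{F(t_3)-F(t_1)}.\qedhere
\]
\end{proof}

\begin{corollary}
An arbitrary $Q\in\PO$ belongs to $\Rec(\ell)$ if and only if it satisfies the duality formula in the two directions $t(1-t)$ and $t^2(1-t)$. No single direction determines $\Rec(\ell)$. A set which determines one bridge of height three, for one NMC intensity, determines the reciprocal class of every NMC intensity.
\end{corollary}

\begin{proof}
For $u=t(1-t)$ we have $[u,tu]=u^2$. The polynomials $u,tu,u^2$ have distinct degrees, so the rank is $3$. A single direction has rank at most $1$. The last assertion follows by comparing (a) and (b).
\end{proof}

\begin{example}\label{ex:sin}
\begin{enumerate}[(a)]
\item For integers $1\le a<b$,
\[
[\sin a\pi t,\sin b\pi t]=\tfrac\pi2\big((b-a)\sin(a+b)\pi t-(a+b)\sin(b-a)\pi t\big).
\]
So $\{\sin a\pi t,\sin b\pi t\}$ has rank $3$. It determines $\Rec(\ell)$ if and only if $a$ and $b$ are coprime.
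\item Since $[\sin^2\pi t,\sin2\pi t]=-2\pi\sin^2\pi t$, the pair $\{\sin^2\pi t,\sin2\pi t\}$ determines the bridges of heights one and two, and no higher one.
\end{enumerate}
\end{example}

\begin{remark}
Continuity of $\dot u$ up to the endpoints cannot be weakened to boundedness. Let $u=t(1-t)$ and $F=\log(t/(1-t))$. The functions $u$, $u\cos F$ and $u\sin F$ are linearly independent, have no common zero, and are smooth on $(0,1)$ with bounded derivatives. Their flows commute with the shift $F\mapsto F+2\pi$, so they preserve the event $\{F(T_2)-F(T_1)<2\pi\}$. A bridge of height two conditioned on this event still satisfies the three duality formulas.
\end{remark}

\section{Stability of the characterization}\label{sec:stab}

In this section $\VV$ is finite and determines $\Rec(\ell)$. Approximate solutions may have jumps which merge or drift to the ends of $[0,1]$. We show that only the second effect can destroy stability, and we say exactly when it does. As before, $n=y-x\ge1$.

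\subsection*{Invariant measures on the closed simplex}

\begin{definition}
A \emph{resonance} of $\VV$ is a pair $(p,q)\ne(0,0)$ of nonnegative integers such that $p\,\dot u(0)+q\,\dot u(1)=0$ for all $u\in\VV$. Its \emph{order} is $p+q$.
\end{definition}

\begin{proposition}\label{prop:closed}
If $\VV$ has no resonance of order at most $n$, then every finite nonnegative invariant measure on $K$ is a multiple of $\lambda$.
\end{proposition}

\begin{proof}
Partition $K$ into finitely many $G$-stable strata. In a stratum, $p$ coordinates equal $0$, $q$ coordinates equal $1$, and the others take $k$ distinct values $t_1<\dots<t_k$ in $(0,1)$, with fixed multiplicities $m_1,\dots,m_k$. Identify the stratum with $\Delta_k$. Let $\nu$ be the restriction of the measure to it, and assume $\nu\ne0$. With $\omega(g)=\dot g(0)^p\dot g(1)^q$, invariance means that
\[
g_\#(c_g\nu)=\nu,\qquad c_g(\bt)=\omega(g)\prod_i\dot g(t_i)^{m_i}.
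\]
By \eqref{eq:flow}, $\omega(\theta^u_s)=\exp\big(s(p\dot u(0)+q\dot u(1))\big)$. So by assumption, $\omega\equiv1$ is possible only if $p=q=0$. This excludes $k=0$, where the stratum is a point and $p+q=n$.

Let $k\ge1$. By Proposition \ref{prop:trans}, we can apply Lemma \ref{lem:smooth} with $c(\bs,\cdot)=c_{\gamma_\bs}$. Since $M\nu=\nu$, the measure $\nu$ has a continuous density on $\Delta_k$. This density is positive by invariance and transitivity, and its logarithm $f$ satisfies
\begin{equation}\label{eq:cocycle}
f(g\bt)-f(\bt)=\log\omega(g)+\sum_i(m_i-1)\log\dot g(t_i).
\end{equation}
Fix $i$ and $0<a<b<1$. Call $\bt'=(t_j)_{j\ne i}$ admissible if inserting either $a$ or $b$ in position $i$ gives a point of $\Delta_k$. Let $H(a,b;\bt')$ be the increment of $f$ when $t_i$ moves from $a$ to $b$. By \eqref{eq:cocycle},
\begin{equation}\label{eq:H}
H(g(a),g(b);g\bt')-H(a,b;\bt')=(m_i-1)\log\frac{\dot g(b)}{\dot g(a)}.
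\end{equation}
For two admissible tuples $\bt'$ and $\bt''$, the difference $H(a,b;\bt')-H(a,b;\bt'')$ is therefore unchanged by $G$. By Proposition \ref{prop:trans}, some $g\in G$ fixes $a$, $\bt'$ and $\bt''$ and sends $b$ to any prescribed $b'\in(a,b)$. Letting $b'\to a$ shows that the difference is zero.

So $H$ depends only on $(a,b)$. It is continuous and additive over adjacent intervals, hence $H=h(b)-h(a)$ for a continuous function $h$ on $(0,1)$. By \eqref{eq:H}, the function $h\circ g-h-(m_i-1)\log\dot g$ is constant for each $g$. If $m_i>1$, then $e=\exp(h/(m_i-1))$ satisfies condition (iii) of Lemma \ref{lem:affine}, contrary to $\rk\VV\ge3$. Thus $m_i=1$. Now $H$ itself is unchanged by $G$, and the same limit gives $H=0$.

This holds for each $i$, so $f$ is locally constant, hence constant. Then \eqref{eq:cocycle} gives $\omega\equiv1$, so $p=q=0$. The stratum is therefore $\Delta_n$, and $\nu$ is a multiple of $\lambda$.
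\end{proof}

\subsection*{Duality formula. Total variation estimate}

For a law $Q$ on $\Omega^{xy}$, define its \emph{defect} in the direction $u$ by
\[
\df_u(Q)=\sup\big\{\big|E_Q\big(\DD_u\Phi-\Phi\,\delta_\ell(u)\big)\big|:\Phi\text{ local},\ |\Phi|\le1\big\}.
\]
By \eqref{eq:A},
\begin{equation}\label{eq:compare}
(\min_Kr)\,N_u(r^{-1}Q)\le\df_u(Q)\le(\max_Kr)\,N_u(r^{-1}Q).
\end{equation}

\begin{theorem}\label{thm:stab}
Let $\VV$ be a finite set which determines $\Rec(\ell)$, and let $x<y$. The following statements are equivalent.
\begin{enumerate}[(a)]
\item $\VV$ has no resonance of order at most $y-x$.
\item There is a constant $C\in(0,\infty)$ such that every law $Q$ on $\Omega^{xy}$ satisfies
\begin{equation}\label{eq:TV}
\|Q-R^{xy}_\ell\|\le C\sum_{u\in\VV}\df_u(Q).
\end{equation}
\item Whenever laws $Q_k$ on $\Omega^{xy}$ satisfy $E_{Q_k}(\DD_u\Phi-\Phi\,\delta_\ell(u))\to0$ for each $u\in\VV$ and each local $\Phi$, their jump times converge in distribution to those of $R^{xy}_\ell$.
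\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(c). Let $\pi$ be a weak limit point of $(Q_k)$ on the compact set $K$. The right side of \eqref{eq:A} is continuous on $K$, so $N_u(r^{-1}\pi)=0$ for $u\in\VV$. Lemma \ref{lem:inv} and Proposition \ref{prop:closed} give $\pi=r\lambda$.

\smallskip
(a)$\Rightarrow$(b). The measure $\mu=r^{-1}Q-\lambda$ satisfies $\mu(r)=0$ and $N_u(\mu)=N_u(r^{-1}Q)$. By \eqref{eq:compare}, it is enough to find $C'$ such that $\|\mu\|\le C'\sum_{u\in\VV}N_u(\mu)$ for all signed measures on $K$ with $\mu(r)=0$.

If there is no such $C'$, there are measures $\mu_k$ with
\[
\|\mu_k\|=1,\qquad\mu_k(r)=0,\qquad N_u(\mu_k)\to0\quad(u\in\VV).
\]
Along a subsequence, $\mu_k\to\mu$ and $|\mu_k|\to\sigma$ weakly, where $\sigma$ is a probability measure. Write $g\in G$ as a product of flows and apply \eqref{eq:almost} to each factor. This gives
\[
\big\|g\cdot|\mu_k|-|\mu_k|\big\|\le\|g\cdot\mu_k-\mu_k\|\to0.
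\]
So $\sigma$ and $\sigma+\mu$ are nonnegative invariant measures. By Proposition \ref{prop:closed}, $\sigma=n!\,\lambda$ and $\mu$ is a multiple of $\lambda$. Since $\mu(r)=0$, we get $\mu=0$.

Apply Lemma \ref{lem:smooth} at any point of $\Delta_n$, with $c(\bs,\bt)=\prod_j\dot\gamma_\bs(t_j)$. On the support of $\eta$, the map $\gamma_\bs$ is a product of a fixed number of flows with bounded times. Hence $\|M\mu_k-\mu_k\|\to0$ by \eqref{eq:almost}. On $B$, the densities $\int\kappa(\bz,\bt)\mu_k(d\bt)$ of $M\mu_k$ are uniformly bounded. They tend to $0$ pointwise, because $\mu_k\to0$ weakly. It follows that $|\mu_k|(B)\to0$. But $B$ is open, so $\liminf|\mu_k|(B)\ge\sigma(B)>0$, a contradiction.

\smallskip
It remains to show that a resonance $(p,q)$ with $p+q\le n$ rules out both (b) and (c). Let $\psi$ be a smooth probability density on $\R$ supported in $[1,2]$, and put
\[
b_k(t)=\frac1{kt}\,\psi\Big(-\frac{\log t}k\Big),\qquad\tilde b_k(t)=b_k(1-t).
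\]
Then $b_k$ is a probability density supported in $[e^{-2k},e^{-k}]$, and $\|t\,b_k'+b_k\|_{L^1}=\|\psi'\|_{L^1}/k$. For each $u\in\UU$ it follows that, in $L^1([0,1])$,
\[
u\,b_k'+\dot u(0)\,b_k\to0,\qquad u\,\tilde b_k'+\dot u(1)\,\tilde b_k\to0.
\]
Let $h_k(\bt)=\prod_{j\le p}b_k(t_j)\prod_{j>n-q}\tilde b_k(t_j)$. By the resonance relation, $V_uh_k\to0$ in $L^1([0,1]^n)$ for all $u\in\VV$. Moreover, $\lambda(h_k)$ is the probability that $n$ independent variables with joint density $h_k$ are in increasing order. It tends to $1/(p!\,q!\,(n-p-q)!)$.

Let $Q_k$ be $h_kR^{xy}_\ell$, normalized. By \eqref{eq:Nh} and \eqref{eq:compare}, $\df_u(Q_k)\to0$ for all $u\in\VV$. Yet under $Q_k$ we have $T_1\le e^{-k}$ if $p\ge1$, and $T_n\ge1-e^{-k}$ if $q\ge1$. So the jump times do not converge in distribution to those of the bridge.
\end{proof}

\begin{example}
\begin{enumerate}[(a)]
\item The pair $\{t(1-t),t^2(1-t)\}$ has no resonance, so \eqref{eq:TV} holds for every bridge.
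\item For coprime $a<b$, the pair $\{\sin a\pi t,\sin b\pi t\}$ has no resonance if $a+b$ is odd, and has the resonance $(1,1)$ otherwise. Thus $\{\sin\pi t,\sin3\pi t\}$ determines every bridge, but \eqref{eq:TV} fails from height two on.
\item For coprime $p,q\ge1$, let $u=t(1-t)(q(1-t)+pt)$. The polynomials $u$, $u^2$ and $[u,u^2]=u^2\dot u$ have distinct degrees, so $\{u,u^2\}$ determines $\Rec(\ell)$. Its resonances are the multiples of $(p,q)$. Hence \eqref{eq:TV} holds exactly for heights below $p+q$.
\end{enumerate}
\end{example}

\begin{remark}
The proofs of Theorems \ref{thm:main}(a) and \ref{thm:stab} use only that $r$ is positive and $C^1$. They therefore apply also to the jump times of a Markov walk on a graph as in \cite{CL17}, conditioned on its sequence of visited states. The arc characteristic of \cite{CL17} then replaces $\Xi_\ell$.
\end{remark}

\subsection*{Dependence on the height}

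One would like a single constant in \eqref{eq:TV} for the whole reciprocal class. With finitely many directions this is impossible, already for the Poisson process.

\begin{proposition}\label{prop:growth}
Let $\ell=1$, and let $C_n\le\infty$ be the best constant in \eqref{eq:TV} at height $n$. Then $\liminf_nC_n/\sqrt n>0$.
\end{proposition}

\begin{proof}
Let $u_1,\dots,u_m$ be a basis of $\spn\VV$. All integrals below are over $[0,1]$. By linear independence, there are polynomials $h_k$ with $\int u_i\dot h_k=\1_{\{i=k\}}$. Choose a nonconstant polynomial $f$ satisfying the finitely many linear conditions
\[
\int u_i\dot f=0,\qquad\int[u_i,u_k]\dot f=0\qquad(1\le i,k\le m).
\]
Put $f_k=u_k\dot f$ and $a_{ik}=\int u_i\dot f_k$. Then $a_{ik}-a_{ki}=\int[u_i,u_k]\dot f=0$.

For a continuous function $h$, let $Y(h)=n^{-1/2}\sum_j\big(h(t_j)-\int h\big)$. Under $R=R_1^{0n}$ the jump times are the order statistics of $n$ independent uniform variables, so $E_RY(h)^2$ does not depend on $n$. For $h\in C^1([0,1])$,
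\[
V_uY(h)=\sqrt n\int u\dot h+Y(u\dot h).
\]
Define
\[
\Psi_n=Y(f)-\frac1{\sqrt n}\sum_kY(h_k)Y(f_k)+\frac1{2\sqrt n}\sum_{k,l}a_{kl}Y(h_k)Y(h_l).
\]
The terms of order one in $V_{u_i}\Psi_n$ are
\[
Y(f_i)-Y(f_i)-\sum_ka_{ik}Y(h_k)+\sum_ka_{ik}Y(h_k)=0.
\]
What remains is $n^{-1/2}$ times a fixed linear combination of products of two variables $Y(\cdot)$. Hence $E_R|V_u\Psi_n|=O(n^{-1/2})$ for $u\in\VV$. By the central limit theorem, $\Psi_n$ converges in distribution to a nondegenerate centred Gaussian variable $\xi$.

Let $Q_n$ be $(2+\sin\Psi_n)R$, normalized. Since $r$ is constant, \eqref{eq:Nh} and \eqref{eq:compare} give $\df_u(Q_n)\le E_R|V_u\Psi_n|=O(n^{-1/2})$. On the other hand, $\|Q_n-R\|\to\frac12E|\sin\xi|>0$.
\end{proof}

We do not know the true growth rate of $C_n$ in the absence of resonances.

\end{document}
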